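# Entanglement of Quantum Fragmented Stationary States Beyond the Singlet Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary entanglement of the open Temperley-Lieb chain under noise that preserves its quantum Hilbert space fragmentation. First, we determine the half-chain logarithmic negativity, up to logarithmic corrections, for every matrix product initial state. It is fixed by the generating function of a single conserved quantity, the number of dots. This gives exact volume-law coefficients and a transition to an area law at a critical dot density. Second, we consider product initial states. For the polarized state on $N$ sites, where small systems had suggested a volume law, we prove that the logarithmic negativity is $\log N+O(1)$. Every product state yields $O(\log N)$ logarithmic negativity and bounded entanglement of formation. An arbitrarily weak admixture of dimers to the polarized state does produce a volume law.

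## I. Introduction

Local constraints can split a many-body Hilbert space into exponentially many dynamically disconnected Krylov subspaces [1,2]. This Hilbert space fragmentation is described by the commutant of the algebra of local terms [3]. It is called *quantum* when the subspaces require an entangled basis. The standard example is the Temperley-Lieb (TL) chain [3,4], and further constructions have appeared recently [5].

Li, Sala, and Pollmann [6] showed that quantum fragmentation can keep an open system entangled at infinite time. They obtained the stationary state of the TL chain under structure-preserving noise and evaluated its logarithmic negativity for the initial state $|+\rangle^{\otimes N}$. Their data for $N\le10$ suggested a volume law.

The later analytical results concern the singlet sector, which has no unpaired spins ("dots"). There, Li, Pollmann, Read, and Sala [7] found an exact expression for the logarithmic negativity and proved a volume law. Sahu, Li, and Sala [8] showed that the entanglement of formation grows as $\sqrt N$. Related results hold for compact symmetry groups [9]. A product state, however, has exponentially small weight in the singlet sector, so these results do not decide the question raised in Ref. [6].

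Here we treat all sectors together. Our main result expresses the stationary negativity of any weakly entangled initial state through its distribution of dots. It shows that the volume law suggested in Ref. [6] fails, both for the polarized state and for every other product state. It also identifies the initial states that do lead to a volume law, and gives the coefficient. All results are analytical.

Section II recalls the stationary state and the entanglement measures, and Sec. III introduces the TL model. We derive the general formula in Sec. IV and turn to product states in Sec. V. Section VI lists open questions. The technical steps are proved in the appendices.

## II. Methods: Stationary states and entanglement measures

### A. Lindblad dynamics with structure-preserving noise

Consider a Lindblad equation with Hamiltonian $\sum_jJ_jh_j$, Hermitian jump operators $L_j=h_j$, and positive rates. The Hilbert space decomposes as $\bigoplus_kH_k\otimes W_k$. The bond algebra generated by the $h_j$ acts irreducibly on $W_k$, which has dimension $D_k$, and its commutant acts on $H_k$. If $\Pi_k$ projects onto the $k$th summand, an initial state $\rho_0$ relaxes to [6]

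$$
\rho_{\rm ss}=\bigoplus_kM_k\otimes\frac{\mathbb 1}{D_k},\qquad M_k={\rm Tr}_{W_k}(\Pi_k\rho_0\Pi_k),\qquad p_k={\rm Tr}\,M_k. \tag{1}
$$

We use two consequences. Measuring projectors of the bond algebra and discarding the outcome leaves every $M_k$ unchanged. Moreover, for pure $\rho_0$, each orthonormal basis of $W_k$ gives a decomposition of $M_k$ into pure states.

### B. Entanglement measures

The logarithmic negativity is $E_{\mathcal N}=\log\|\rho^{T_B}\|_1$, with $T_B$ the partial transpose [10]. The entanglement of formation $E_F$ is the smallest average entanglement entropy of a pure-state decomposition. It bounds the entanglement cost and the distillable entanglement from above.

Let $\|\phi\|_*$ be the sum of the Schmidt coefficients of a bipartite vector $\phi$. This is a norm, and $\|(|\phi\rangle\langle\phi|)^{T_B}\|_1=\|\phi\|_*^2$. The entanglement entropy of a unit vector is at most $2\log\|\phi\|_*$.

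## III. Model and setup

### A. Dot patterns and their fusion

We take an open chain of $N=2L$ sites with local dimension $n\ge3$, cut in the middle. The local terms are

$$
h_j=e_j=|\omega\rangle\langle\omega|_{j,j+1},\qquad |\omega\rangle=\sum_{\alpha=1}^n|\alpha\alpha\rangle .
$$

The state $|\omega\rangle/\sqrt n$ is a dimer, and $|+\rangle$ is one of the basis states. Reference [6] has $n=3$.

Write $n=q+q^{-1}$ with $q>2$, and $[x]=(q^x-q^{-x})/(q-q^{-1})$. The positive constants $c,C$ depend only on $n$ and may change from line to line. The notation $A\asymp B$ means $cB\le A\le CB$.

We need the following standard facts [4,11,12]. The space $H_k\subset(\mathbb C^n)^{\otimes k}$ of patterns of $k$ dots is the joint kernel of the $e_j$. Its projector is the Jones-Wenzl projector $P_k$, and its dimension is $d_k=[k+1]\asymp q^k$. The space $W_k(N)$ consists of linear combinations of planar diagrams mapping $H_k$ into the chain, with $X^\dagger Y=\langle X,Y\rangle\mathbb 1$. Its dimension is

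$$
D_k(N)=\frac{2(k+1)}{N+k+2}\binom{N}{(N-k)/2}. \tag{2}
$$

Let $\cup_r$ insert $r$ nested copies of $|\omega\rangle$ across a cut, and let $\cap_r=\cup_r^\dagger$. For $0\le r\le\min(a,b)$, the space $H_a\otimes H_b$ contains exactly one copy of $H_k$ with $k=a+b-2r$, and these copies exhaust it. The corresponding isometry is

$$
V^{ab}_k=\frac{(P_a\otimes P_b)\cup_r}{\sqrt{\theta^{ab}_r}},\qquad
\theta_r^{ab}=\frac{[r]!\,[a-r]!\,[b-r]!\,[a+b-r+1]!}{[a]!\,[b]!\,[k+1]!}\asymp q^r. \tag{3}
$$

The estimate follows from $[x]!\asymp q^{x(x-1)/2}(1-q^{-2})^{-x}$. We abbreviate $\mu_k=1/\theta_1^{1k}=[k]/[k+1]<1/q$, with $\mu_0=0$.

For a cut after site $t$, Eq. (3) identifies $W_k(N)$ with $\bigoplus_{a,b}W_a(t)\otimes W_b(N-t)$, summed over the pairs that fuse to $k$.

The conserved dot number is $K=\sum_kk\,\Pi_k$. The same operator for an interval $I$ is denoted $K_I$. Dot numbers of nested or disjoint intervals commute, and $K\le K_{[1,t]}+K_{(t,N]}$.

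### B. Half-chain decomposition

Up to local isometries, $\rho_{\rm ss}$ is a direct sum over $a,b$ of locally maximally mixed states on $W_a(L)\otimes W_b(L)$, tensored with

$$
\sigma_{ab}=\sum_kw^{ab}_k\,V^{ab}_kM_kV_k^{ab\,\dagger},\qquad w_k^{ab}=\frac{D_a(L)D_b(L)}{D_k(N)}. \tag{4}
$$

Here $\sum_{a,b}w_k^{ab}=1$. The labels $a,b$ are local, so $\|\rho_{\rm ss}^{T_B}\|_1=\sum_{a,b}\|\sigma_{ab}^{T_B}\|_1$.

Thus entanglement has two sources: the $r$ dimers crossing the cut, and the dot pattern itself. The second source is absent in the singlet sector.

### C. Schmidt coefficients under fusion

For $\xi\in H_k$, let $\|\xi\|_{(s)}$ denote $\|\xi\|_*$ across the cut after the first $s$ dots. For $s\le0$ or $s\ge k$ it is the ordinary norm. Local contractions cannot increase $\|\cdot\|_*$. Three further rules follow by checking product vectors.

1. The map $\cap_r$ does not increase $\|\cdot\|_*$. On a product vector it multiplies two matrices, and $\|AB\|_1\le\|A\|_2\|B\|_2$.
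2. The map $(P_a\otimes P_b)\cup_r$ multiplies $\|\cdot\|_*$ by at most $d_r$, because $P_a$ absorbs $P_r$ on the inserted sites.
3. Moving the cut by $i$ dots multiplies $\|\xi\|_{(s)}$ by at most $\sqrt{d_i}$, because the transferred dots are supported on $H_i$.

Appendix A1 shows that $P_{a+b}$ multiplies $\|\cdot\|_*$ on $H_a\otimes H_b$ by at most $C$. Together with Eq. (3), this gives

$$
\|V_k^{ab}\xi\|_*\le Cq^{r/2}\|\xi\|_{(a-r)},\qquad
\|V_k^{ab\,\dagger}\phi\|_{(a-r)}\le Cq^{-r/2}\|\phi\|_* . \tag{5}
$$

## IV. General initial states

### A. Logarithmic negativity

Define

$$
\Lambda(z)=\frac{qz+z^{-1}}{q+1},\qquad
Z(\rho_0)=\max_{q^{-1/2}\le z\le1}\frac{{\rm Tr}(\rho_0\,z^K)}{\Lambda(z)^N}. \tag{6}
$$

On this interval, $\Lambda$ increases from $2/\sqrt{n+2}$ to $1$.

**Result 1.** *Let $\rho_0$ be a mixture of pure states with Schmidt rank at most $\chi$ across every bond. Then*

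$$
\log Z-2\log N-C\;\le\;E_{\mathcal N}(\rho_{\rm ss})\;\le\;\log Z+\log\chi+5\log N+C. \tag{7}
$$

*The lower bound holds for every $\rho_0$.*

Whenever $\log\chi=o(N)$, a volume law therefore holds if and only if $Z$ grows exponentially, and its coefficient is the growth rate.

To derive Eq. (7), introduce

$$
G_k=\sum_{a,b}w_k^{ab}q^r,\qquad F_k=\max_{q^{-1/2}\le z\le1}z^k\Lambda(z)^{-N}.
$$

By definition, $F_k$ is non-increasing in $k$, and

$$
F_k\le q^jF_{k+2j},\qquad Z\le\sum_kp_kF_k\le(N+1)Z. \tag{8}
$$

The binomial estimates of App. A3 give

$$
\frac{c}{N}F_k\le G_k\le\frac{CN^{3/2}}{k+1}F_k. \tag{9}
$$

*Lower bound.* The operator $\cup_r\cap_r$ is positive. Its partial transpose permutes sites and so has norm one. Its expectation in a unit vector of $V_k^{ab}H_k$ is at least $\theta_r^{ab}$. For each fixed $k$, it follows that

$$
\|\sigma_{ab}^{T_B}\|_1\ge{\rm Tr}(\sigma_{ab}\cup_r\cap_r)\ge c\,p_kw_k^{ab}q^r .
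$$

Summing over $a,b$ gives $\|\rho_{\rm ss}^{T_B}\|_1\ge c\max_kp_kG_k\ge cZ/N^2$.

*Upper bound.* We must control the entanglement of the dot pattern. Let $\mathcal N_s(M)$ be the infimum of $\sum_i\|\phi_i\|_{(s)}^2$ over decompositions $M=\sum_i|\phi_i\rangle\langle\phi_i|$. Let $\pi_t(s,b)$ be the probability, in $\rho_0$, that $K_{[1,t]}=s$ and $K_{(t,N]}=b$. The main technical estimate, proved in App. B, is

$$
\mathcal N_s(M_{s+m})\le C\chi N\sum_{t=0}^N\sum_{j=0}^{s}q^{-j}\,\pi_t(s,m+2j). \tag{10}
$$

It relates a cut of the dot pattern to cuts of the initial state.

Equations (4) and (5) give $\|\rho_{\rm ss}^{T_B}\|_1\le C\sum_{s,m}G_{s+m}\mathcal N_s(M_{s+m})$. Insert Eqs. (8)–(10) and set $b=m+2j$:

$$
\|\rho_{\rm ss}^{T_B}\|_1\le C\chi N^{5/2}\sum_t\sum_{s,b}\pi_t(s,b)F_{s+b}\sum_{j\le\min(s,b)}\frac1{s+b-2j+1}.
$$

The last sum is at most $C\log N$. Since $K\le K_{[1,t]}+K_{(t,N]}$ and $F$ is non-increasing, $\sum_{s,b}\pi_t(s,b)F_{s+b}\le\sum_kp_kF_k$. The total is at most $C\chi N^{9/2}Z\log N$, which proves Eq. (7).

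### B. Transition with the dot density

Take a string of $k=\kappa N$ basis states with no equal neighbors, and insert $(N-k)/2$ nearest-neighbor dimers anywhere. Then $K=k$ and $Z=F_k$. The unconstrained maximizer in $F_k$ satisfies $qz^2=(1+\kappa)/(1-\kappa)$. It reaches $z=1$ at

$$
\kappa_c=\frac{q-1}{q+1}=\sqrt{\frac{n-2}{n+2}} .
$$

For $\kappa\le\kappa_c$, Result 1 gives

$$
E_{\mathcal N}=N\left[\frac{1+\kappa}2\log\frac{1+\kappa}{1+\kappa_c}+\frac{1-\kappa}2\log\frac{1-\kappa}{1-\kappa_c}\right]+O(\log N). \tag{11}
$$

The endpoint $\kappa=0$ is the singlet volume law of Ref. [7], with coefficient $\frac12\log\frac{n+2}4$.

For fixed $\kappa>\kappa_c$, the negativity is bounded. Indeed, $M_k$ is a product state, so $\|\rho_{\rm ss}^{T_B}\|_1\le CG_k$. Equation (A3) bounds $G_k$ by $C\sum_r[q(1-\kappa)/(1+\kappa)]^r<\infty$. The spin-1 chain thus passes from a volume law to an area law at $\kappa_c=1/\sqrt5$.

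## V. Product initial states

### A. The polarized state

**Result 2.** *For the initial state $|+\rangle^{\otimes N}$,*

$$
E_{\mathcal N}(\rho_{\rm ss})=\log N+O(1). \tag{12}
$$

In App. C we compute the dot distribution exactly. For chains of any length, and uniformly in $k$, it satisfies

$$
p_k(N)\asymp\frac{q^{k/2}D_k(N)}{(n+2)^{N/2}} . \tag{13}
$$

We also show there that $\|\rho_{\rm ss}^{T_B}\|_1\asymp\sum_kp_kG_k$.

Since $k/2+r=(a+b)/2$, Eq. (13) gives $p_k(N)w_k^{ab}q^r\asymp p_a(L)p_b(L)$. The factor $q^r$ gained from $r$ crossing dimers is thus cancelled by their probability. Each allowed $r$ contributes comparably, and

$$
\|\rho_{\rm ss}^{T_B}\|_1\asymp\sum_{a,b}p_a(L)p_b(L)\,[1+\min(a,b)]\asymp N .
$$

The last step uses that, by Eqs. (2) and (13), $p_a(L)$ is bounded by a constant times a binomial distribution centered at $\kappa_cL$. This proves Eq. (12).

### B. Arbitrary product states

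**Result 3.** *Let $\rho_0$ be any mixture of product states $v_1\otimes\cdots\otimes v_N$, with arbitrary complex, site-dependent $v_i$. Then*

$$
E_{\mathcal N}(\rho_{\rm ss})\le5\log N+C,\qquad E_F(\rho_{\rm ss})\le C. \tag{14}
$$

The first bound follows from Result 1 with $\chi=1$ and from the inequality

$$
{\rm Tr}(\rho_0\,z^K)\le C\Lambda(z)^N,\qquad q^{-1/2}\le z\le1, \tag{15}
$$

which says that $Z\le C$. Appendix D1 proves Eq. (15) by comparing every product state with the polarized one. Appendix D2 proves the bound on $E_F$ by constructing a pure-state decomposition.

The entanglement cost and the distillable entanglement therefore obey an area law for all product initial states. In the singlet sector they grow as $\sqrt N$ [8].

### C. Weakly dimerized states

Finally, consider the normalized state proportional to $(|{++}\rangle+\epsilon|\omega\rangle)^{\otimes L}$ with $\epsilon>0$. Set $x=1-(1+2\epsilon+n\epsilon^2)^{-1}$.

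After $e_j$ is measured on a pair and the outcome is discarded, this pair state coincides with the one obtained from the mixture $(1-x)|{++}\rangle\langle{++}|+x|\omega\rangle\langle\omega|/n$. Inserting dimers does not change the dot distribution. Hence $p_k$ is a binomial average of polarized distributions on shorter chains, and Eq. (15) gives

$$
{\rm Tr}(\rho_0z^K)\le C\,[x+(1-x)\Lambda(z)^2]^L .
$$

At $z=q^{-1/2}$, the term $k=0$ of Eq. (13) gives the same expression as a lower bound, up to a factor $cN^{-3/2}$. Result 1 then yields

$$
E_{\mathcal N}=\frac N2\log\left(1+\frac{n-2}4\,x\right)+O(\log N). \tag{16}
$$

This is a volume law for every $\epsilon>0$. The polarized state lies exactly at its threshold.

## VI. Conclusions and outlook

For weakly entangled initial states, the extensive part of the stationary negativity depends only on the distribution of the dot number, although the commutant is exponentially large. Product states never put enough weight on sectors with few dots to produce a volume law. The polarized state still has an unbounded stationary negativity, so the diagnostic of quantum fragmentation proposed in Ref. [6] continues to work for it.

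Several questions remain. We have not optimized the logarithmic terms in Eq. (7), and we do not know whether the coefficient $5$ in Eq. (14) can be lowered to $1$. We have also not addressed the time needed to reach the stationary value. Finally, it would be useful to know whether other quantum fragmented models admit a formula like Eq. (7).

## Appendix A: Fusion of dot patterns

### 1. Expansion of the Jones-Wenzl projector

The expansion below is known [13]. We derive it from Eq. (3) for completeness.

On $H_a\otimes H_b$, let $E_i=(P_a\otimes P_b)\cup_i\cap_i$. It vanishes on the fusion channels with $r<i$. Inserting $r$ dimers is the same as inserting $r-i$ and then $i$. On a channel with $r\ge i$, the eigenvalue of $E_i$ is therefore

$$
\frac{\theta_r^{ab}}{\theta_{r-i}^{a-i,b-i}}=\prod_{l=0}^{i-1}\frac{x_r-x_l}{[a-l][b-l]},\qquad x_r=[r][a+b+1-r].
$$

Here we used $x_r-x_l=[r-l][a+b+1-r-l]$. With $R=\min(a,b)$, the telescoping sum

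$$
\sum_{i=0}^R(-1)^i\prod_{l<i}\frac{x-x_l}{x_{l+1}}=\prod_{l=1}^R\Big(1-\frac x{x_l}\Big)
$$

equals $\delta_{r0}$ at $x=x_r$. Hence

$$
P_{a+b}=\sum_{i=0}^R(-1)^ic_iE_i,\qquad c_i=\prod_{l<i}\frac{[a-l][b-l]}{[l+1][a+b-l]}\asymp q^{-i^2}. \tag{A1}
$$

By rules 1 and 2 of Sec. III C, $P_{a+b}$ multiplies $\|\cdot\|_*$ by at most $\sum_ic_id_i\le C$.

### 2. A recoupling coefficient

Let $s\ge1$ and $k=s+b-2j\ge1$. Consider two copies of $H_{k-1}$ in $H_1\otimes H_s\otimes H_b$. In the first, $s$ and $b$ fuse to $k$. In the second, $1$ and $s$ fuse to $s-1$. We compute the angle $\varphi$ between them.

For $j<s$, put $Y=(P_s\otimes P_b)\cup_j$ on $H_1\otimes H_{k-1}$. The two unnormalized embeddings are

$$
X_1\eta=\sum_\alpha|\alpha\rangle\otimes YP_k(|\alpha\rangle\otimes\eta),\qquad
X_2\eta=\sum_\alpha|\alpha\rangle\otimes Y(|\alpha\rangle\otimes\eta).
$$

They satisfy ${\rm Tr}X_1^\dagger X_2={\rm Tr}X_1^\dagger X_1$. Equation (3) then gives

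$$
\cos^2\varphi=\frac{\theta_j^{sb}\,\theta_1^{1k}}{\theta_1^{1s}\,\theta_j^{s-1,b}}=\frac{[s-j][k+j+1]}{[k][s+1]},\qquad
\sin^2\varphi=\frac{[j+1][b-j]}{[k][s+1]}. \tag{A2}
$$

For $j=s$ the second copy is absent, and the formula correctly gives zero overlap.

### 3. Bounds on $G_k$

We have $\sum_{a+b=l}D_a(L)D_b(L)\le D_l(N)$. With $j=(N-k)/2$, Eq. (2) therefore implies

$$
G_k\le\frac{N+1}{k+1}\sum_{r\ge0}q^r\binom N{j-r}\Big/\binom Nj . \tag{A3}
$$

Each ratio of binomials is at most $[(N-k)/(N+k)]^r$.

Let $\beta_k=\binom Njq^{k/2}(q+2+q^{-1})^{-N/2}$. This is a binomial distribution on $k=-N,-N+2,\dots,N$, with generating function $\Lambda(z)^N$. In particular, $\beta_k\le1/F_k$. The sum in Eq. (A3) equals $\sum_r\beta_{k+2r}/\beta_k\le1/\beta_k$.

For $k\le\kappa_cN$, the standard bound $\binom Nj\ge e^{NS(j/N)}/\sqrt{2N}$, with $S$ the binary entropy, gives $1/\beta_k\le\sqrt{2N}F_k$. For $\kappa_cN<k<N$, we have $F_k=1$. Replacing $q$ in the sum by the larger number $(N+k)/(N-k)$ bounds it by $\sqrt{2N}$ in the same way. For $k=N$ the sum is one. This proves the upper bound in Eq. (9).

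For $k\ge\kappa_cN$, the lower bound follows from $G_k\ge1=F_k$. Otherwise, keep only the term in which $a=b$ is the smallest integer $\ge\kappa_cL$ with the parity of $L$. There $q^{a/2}D_a(L)\ge c(n+2)^{L/2}/\sqrt L$. Hence $G_k\ge c/(N\beta_k)\ge cF_k/N$.

## Appendix B: Entanglement of the dot pattern

Fix $k=s+m$ and write $K_u=K_{[1,u]}$. The joint eigenvalues of $K_0,\dots,K_N$ form a path from $0$ with steps $\pm1$. Let $Q_t$ project onto the paths that end at $k$ and visit $s$ for the last time at $t$. Then $\sum_tQ_t=\Pi_k$.

Let $R_j$ project onto $K_{(t,N]}=m+2j$. Only $0\le j\le s$ occurs on the range of $Q_t$.

### 1. Suppression of large $j$

We claim that

$$
\varepsilon_j:=\|R_jQ_t\|\le\min(1,\,CNq^{-j}). \tag{B1}
$$

If $s=0$ or $m=0$, only $j=0$ occurs. Assume then $s,m\ge1$. Add an auxiliary site $0$, and let $B_u$ project onto $K_{[0,u]}=K_u-1$. We estimate $B_N-B_t$ in two ways. The first estimate is related to the boundary estimates of Vaes and Vergnioux [14].

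First, $B_u$ and $B_{u+1}$ commute with $K_u$ and $K_{[0,u+1]}$. Fix $K_u=h\ge1$. If $K_{[0,u+1]}=h\pm2$, the two projectors agree. If $K_{[0,u+1]}=h$, they project onto the two copies in App. A2, with $(s,b,j)=(h,1,0)$. Their difference then has norm $\sin\varphi=1/d_h$.

A vector $y$ in the range of $Q_t$ has $K_u\ge s$ for all $u\ge t$. Telescoping gives

$$
\|(B_N-B_t)(|\alpha\rangle\otimes y)\|\le N\|y\|/d_s . \tag{B2}
$$

Second, $B_t$ and $B_N$ commute with every $R_j$. On $H_1\otimes H_k$, the projector $B_N$ is $\mu_k$ times the compression of $e_0$, so its partial trace over site $0$ is $\mu_k$. Applying Eq. (A2) with $b=m+2j$ gives

$$
\sum_\alpha\|(1-B_t)B_N(|\alpha\rangle\otimes y)\|^2=\mu_k\sum_j\frac{[j+1][m+j]}{[k][s+1]}\,\|R_jy\|^2 .
$$

Since $(1-B_t)B_N=(1-B_t)(B_N-B_t)$, comparison with Eq. (B2) yields

$$
\sum_j\frac{[j+1][m+j][s+1]}{[k+1]}\,\|R_jy\|^2\le nN^2\|y\|^2 .
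$$

The coefficient on the left is at least $cq^{2j}$, which proves Eq. (B1). In particular, $\sum_jq^j\varepsilon_j^2\le CN$.

### 2. Proof of Eq. (10)

The left side of Eq. (10) is convex in $\rho_0$ and the right side is linear. It therefore suffices to treat a pure state $\psi$.

The part of $W_k(N)$ with $K_t=s$ is $W_s(t)\otimes\bigoplus_jW_{m+2j}(N-t)$. The projector $Q_t$ commutes with the bond algebra of $[1,t]$, so it has the form $\mathbb 1\otimes Q'$. Choose an orthonormal basis $\{X\}$ of $W_s(t)$ and an orthonormal basis $\{Y=\bigoplus_jY_j\}$ of the range of $Q'$. Then

$$
M_k=\sum_{t,X,Y}|\phi_{tXY}\rangle\langle\phi_{tXY}|,\qquad
\phi_{tXY}=\sum_jV_k^{s,m+2j\,\dagger}\,(X^\dagger\otimes Y_j^\dagger)\psi .
$$

Each vector $(X^\dagger\otimes Y_j^\dagger)\psi$ has Schmidt rank at most $\chi$. Apply Eq. (5), and then move the cut from $s-j$ to $s$. The factors $q^{-j/2}$ and $\sqrt{d_j}$ cancel up to a constant, so

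$$
\|\phi_{tXY}\|_{(s)}\le C\sqrt\chi\sum_j\|(X^\dagger\otimes Y_j^\dagger)\psi\| .
$$

Moreover, $\sum_Y|Y_j\rangle\langle Y_j|=R_jQ'R_j\le\varepsilon_j^2\,\mathbb 1$. Thus

$$
\sum_{X,Y}\|(X^\dagger\otimes Y_j^\dagger)\psi\|^2\le\varepsilon_j^2\,\pi_t(s,m+2j).
$$

The Minkowski and Cauchy-Schwarz inequalities now give

$$
\sum_{X,Y}\|\phi_{tXY}\|_{(s)}^2\le C\chi\Big(\sum_jq^j\varepsilon_j^2\Big)\sum_jq^{-j}\pi_t(s,m+2j).
$$

Summing over $t$ proves Eq. (10).

## Appendix C: The polarized initial state

### 1. Distribution of dots

Define $S:H_l\to H_{l+1}$ by $S\xi=P_{l+1}(|+\rangle\otimes\xi)$. Equation (A1) with $a=1$, which is Wenzl's recursion, gives

$$
S^\dagger S=\mathbb 1-\mu_lSS^\dagger\quad\text{on }H_l. \tag{C1}
$$

Let $\xi_k$ be the normalization of $P_k|+\rangle^{\otimes k}$. By induction, $S^\dagger S\xi_k=y_{k+1}\xi_k$, where $y_1=1$ and $y_{k+1}=1-\mu_ky_k$. With $\tau=-1/q$, the solution is

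$$
y_k=\frac{1-\tau^{k+1}}{(1-\tau)(1+\tau^k)},\qquad
\|P_k|+\rangle^{\otimes k}\|^2=\prod_{l=1}^ky_l\asymp(1-\tau)^{-k}. \tag{C2}
$$

Grow the chain by adding sites on the left, and measure its dot number at each step. The state $\xi_k$ becomes $\xi_{k+1}$ with probability $y_{k+1}$, and $\xi_{k-1}$ otherwise. Hence $M_k=p_k|\xi_k\rangle\langle\xi_k|$, where $p_k(N)$ is the distribution of this Markov chain after $N$ steps. The associated spectral measure and recurrence are known from the free orthogonal quantum group [15,16].

Let $\mathcal C_k(x)$ be the continuous $q$-ultraspherical polynomials with base $\tau$ and parameter $-\tau$. They are defined by $\mathcal C_{-1}=0$, $\mathcal C_0=1$, and

$$
2x(1+\tau^{k+1})\,\mathcal C_k=(1-\tau^{k+1})(\mathcal C_{k+1}+\mathcal C_{k-1}).
$$

Substitution shows that $g_k=q^{-k/2}(1-\tau)\,\mathcal C_k/(1-\tau^{k+1})$ satisfies

$$
y_{k+1}g_{k+1}+(1-y_{k+1})g_{k-1}=\frac{2x}{\sqrt{n+2}}\,g_k .
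$$

Consequently, with $U_l$ the Chebyshev polynomials of the second kind,

$$
(n+2)^{N/2}\sum_kp_k(N)\,g_k=(2x)^N=\sum_lD_l(N)\,U_l(x).
$$

Write $(a;\tau)_i=\prod_{l=0}^{i-1}(1-a\tau^l)$. Rogers' connection formula [17], between the parameters $\tau$ and $-\tau$, states that

$$
U_l=\sum_{i\le l/2}q^{-i}A_{l-2i,i}\,\mathcal C_{l-2i},\qquad
A_{k,i}=(1+\tau^{k+1})\frac{(-1;\tau)_i\,(\tau;\tau)_{k+i}}{(\tau;\tau)_i\,(-\tau;\tau)_{k+i+1}} .
$$

Comparing coefficients gives the exact distribution

$$
p_k(N)=\frac{q^{k/2}}{(n+2)^{N/2}}\,\frac{1-\tau^{k+1}}{1-\tau}\sum_{i\ge0}q^{-i}A_{k,i}\,D_{k+2i}(N). \tag{C3}
$$

All factors in $A_{k,i}$ are positive and the infinite products converge, so $A_{k,i}\asymp1$. Equation (2) gives $D_{k+2i}\le(2i+1)D_k$. This proves Eq. (13).

### 2. Negativity

The vector $\xi_k$ is proportional to $P_k(\xi_s\otimes\xi_{k-s})$, with a factor that is bounded by Eq. (C2). Appendix A1 then gives $\|\xi_k\|_{(s)}\le C$ for all $s$. Equations (4) and (5) imply $\|\rho_{\rm ss}^{T_B}\|_1\le C\sum_kp_kG_k$.

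For the reverse inequality, we find a Schmidt basis common to all $V_k^{ab}\xi_k$ at fixed $a,b$.

By Eq. (C1), $S$ is injective. Thus $\mathcal K_j=\ker S^\dagger\cap H_j$ has dimension $m_j=d_j-d_{j-1}\asymp q^j$, where $d_{-1}=0$. Induction with Eq. (C1) shows that $S^\dagger S$ is a scalar on each $S^l\mathcal K_j$. It follows that $H_a=\bigoplus_{j\le a}S^{a-j}\mathcal K_j$ is an orthogonal decomposition.

Expand $P_k$ in planar diagrams. The projectors $P_a\otimes P_b$ annihilate every diagram with an arc inside one half. So $V_k^{ab}\xi_k$ is a linear combination of the vectors

$$
(P_a\otimes P_b)\cup_i\big(|+\rangle^{\otimes(a-i)}\otimes|+\rangle^{\otimes(b-i)}\big).
$$

Reverse the right half and regard such a vector as a map $H_b\to H_a$. It is $S^{a-i}(S^\dagger)^{b-i}$. This map sends $S^{b-j}\eta$ to a multiple of $S^{a-j}\eta$ for $\eta\in\mathcal K_j$, and the multiple does not depend on $\eta$. Therefore

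$$
V_k^{ab}\xi_k=\sum_ju_{kj}\Phi_j ,
$$

where the $\Phi_j$ do not depend on $k$. They are maximally entangled unit vectors of Schmidt rank $m_j$, with mutually orthogonal local supports.

By Eq. (3) and rule 1, every Schmidt coefficient of a unit vector in $V_k^{ab}H_k$ is at most $(\theta_r^{ab})^{-1/2}$. This is the rapid decay inequality of Refs. [12,18]. It gives $\sum_{j\le J}|u_{kj}|^2\le d_J/\theta_r^{ab}$, which is at most $1/2$ for $J\le r-C$. Since also $m_j\ge1$, we obtain $\sum_jm_j|u_{kj}|^2\ge cq^r$ for all $r$.

The partial transpose of $\sum_jm_j|\Phi_j\rangle\langle\Phi_j|$ is a direct sum of swaps and has norm one. Taking its expectation in $\sigma_{ab}$ gives $\|\sigma_{ab}^{T_B}\|_1\ge c\sum_kp_kw_k^{ab}q^r$. Summing over $a,b$ completes the proof.

## Appendix D: Arbitrary product states

By convexity, it suffices to consider $\psi=v_1\otimes\cdots\otimes v_N$.

### 1. Generating function of the dot number

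We use the following facts about the free orthogonal quantum group $O_n^+$ [19]. Its generators $u_{\alpha\beta}$ are self-adjoint contractions, and its Haar state $h$ is a trace. The matrix $u^{\otimes N}$, with entries $u_{\alpha_1\beta_1}\cdots u_{\alpha_N\beta_N}$, equals $\bigoplus_ku^{(k)}\otimes\mathbb 1$ on $\bigoplus_kH_k\otimes W_k$. Its blocks obey the orthogonality relations

$$
h\big(u^{(k)}_{ia}\,u^{(l)*}_{jb}\big)=\delta_{kl}\delta_{ij}\delta_{ab}/d_k .
$$

Fix $z\in[q^{-1/2},1]$ and put $y=qz$. Since $SO(n)$ is connected, it contains a matrix $g$ with ${\rm Tr}\,g=y+y^{-1}\in[2,n]$. The fusion rules give the normalized trace of $g^{\otimes k}$ on $H_k$ as

$$
f(k)=\frac{y^{k+1}-y^{-k-1}}{(y-y^{-1})\,d_k}\asymp z^k .
$$

The estimate is uniform in $z$ because $y\ge\sqrt q$. The functions $f$ define Brannan's central states [20], and we realize them by two-sided multiplication, in the spirit of Ref. [21].

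On $L^2(h)$, with unit vector $\Omega=1$, define

$$
T_{\alpha\beta}(a)=\sum_{\gamma,\delta}g_{\gamma\delta}\,u_{\alpha\gamma}\,a\,u_{\beta\delta}.
$$

These operators are bounded and self-adjoint because $h$ is a trace. The orthogonality relations give $({\rm id}\otimes h)(u^{\otimes N}g^{\otimes N}u^{\otimes N*})=f(K)$. In components, for every chain length,

$$
\langle\alpha_1\cdots\alpha_N|f(K)|\beta_1\cdots\beta_N\rangle=\langle\Omega|T_{\alpha_1\beta_1}\cdots T_{\alpha_N\beta_N}|\Omega\rangle . \tag{D1}
$$

Restrict the $T_{\alpha\beta}$ to the closed span of the vectors $\zeta=T_{\alpha_1\beta_1}\cdots T_{\alpha_l\beta_l}\Omega$. For a unit vector $v$, put $T(v)=\sum\bar v_\alpha v_\beta T_{\alpha\beta}$, so that $T(v)^\dagger=T(\bar v)$. We show that $\|T(v)\|\le\Lambda(z)$ by repeated reflection, as in chessboard estimates [22].

By Eq. (D1), $\langle\zeta|[T(v)^\dagger T(v)]^M|\zeta\rangle$ is a matrix element of $f(K)$ on $2M+2l$ sites. In both bra and ket, the middle $2M$ sites are in the state $(\bar v\otimes v)^{\otimes M}$. Since $K\ge K_{\rm mid}-2l$, we have $0\le f(K)\le Cq^lz^{K_{\rm mid}}$.

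Choose a unitary $R$ with $R|+\rangle=v$. The rotation $(\bar R\otimes R)^{\otimes M}$ commutes with every $e_j$ in the middle block. That block therefore has the dot distribution of the polarized state. The Cauchy-Schwarz inequality and Eq. (13), which implies $p_k\le C\beta_k$, give

$$
\langle\zeta|[T(v)^\dagger T(v)]^M|\zeta\rangle\le Cq^l\Lambda(z)^{2M}\quad\text{for all }M .
$$

The spectral projector of $T(v)^\dagger T(v)$ above $\Lambda(z)^2$ thus annihilates every $\zeta$, and so it vanishes. Finally,

$$
\langle\psi|f(K)|\psi\rangle=\langle\Omega|T(v_1)\cdots T(v_N)|\Omega\rangle\le\Lambda(z)^N,
$$

which proves Eq. (15).

### 2. Entanglement of formation

*Reduction to the dot pattern.* Let $\ell_k(s)\ge0$ be the infimum of

$$
\sum_i\|\phi_i\|^2\log\big(\|\phi_i\|_{(s)}/\|\phi_i\|\big)
$$

over decompositions of $M_k$. Rule 3 gives $|\ell_k(s+1)-\ell_k(s)|\le\frac12p_k\log n$. Equations (4) and (5) give

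$$
E_F\le\sum_{k,a,b}w_k^{ab}\big[p_k(r\log q+C)+2\ell_k(a-r)\big]. \tag{D2}
$$

Grow a block one site at a time and measure its dot number. Each new site is unentangled with the block. By Eq. (3) and rule 1, the dot number then decreases with conditional probability at most $1/q<1/2$, whatever the earlier outcomes.

Put $\kappa_0=1/2-1/q$. By Azuma's inequality, the sectors with $k<\kappa_0N$ have total weight at most $e^{-cN}$. They contribute at most $CNe^{-cN}$ to Eq. (D2).

*Distribution of the cut.* For $k\ge\kappa_0N$, write $j=(N-k)/2$, $a=L-2i$, and $J=j-r\le L$. With $\vartheta=(1-\kappa_0)/(1+\kappa_0)<1$, Eq. (2) gives

$$
w_k^{ab}\le C\frac{\binom Li\binom L{J-i}}{\binom Nj}
=C\,\frac{\binom NJ}{\binom Nj}\binom Ji\frac{\binom{N-J}{L-i}}{\binom NL}
\le C\vartheta^r\,2^{-J}\binom Ji .
$$

Let $I_j$ count the heads in the first $j$ tosses of a fair coin, and set $s_j=L-2I_j$. The cut $a-r=L-2I_{j-r}-r$ differs from $s_j$ by at most $r$. Summing over $r$ in Eq. (D2) gives

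$$
E_F\le C+C\,\mathbb E\sum_k\ell_k\big(s_{(N-k)/2}\big), \tag{D3}
$$

where the expectation is over the coin.

*An adaptive decomposition.* Fix the sequence of tosses. Grow one block from each end of the chain, one site at a time, measuring the dot number after each step. Let $a',b'$ be the current dot numbers, and let $j'$ be the total number of decreases so far. Define

$$
\delta=a'-b'+4I_{j'}-2j' .
$$

Extend the left block if $\delta\le0$, and the right block otherwise. When the blocks meet, measure $K$. For fixed tosses, the measurement records label an orthonormal basis of each $W_k$. They therefore give a decomposition of every $M_k$.

Now average over both tosses and outcomes. Suppose $\delta\ne0$. An increase of a dot number lowers $|\delta|$ by one. A decrease uses a fresh toss and changes $|\delta|$ by $-1$ or $+3$ with equal probability. So $|\delta|$ has increments bounded by $3$, and its conditional drift away from zero is at most $-(1-2/q)$.

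For a small fixed $\lambda>0$, expanding the exponential gives the usual drift inequality [23],

$$
\mathbb E\,e^{\lambda|\delta_{u+1}|}\le(1-c)\,\mathbb E\,e^{\lambda|\delta_u|}+C .
$$

Since $\delta_0=0$, we have $\mathbb E|\delta|\le C$ at every step.

When the blocks meet, $\delta=2(a'-s_{j'})$, and the two dot patterns form a normalized product vector. Let $\phi_r$ be its component with $k=a'+b'-2r$. Equation (5) gives

$$
\|\phi_r\|\le\|\phi_r\|_{(a'-r)}\le Cq^{-r/2}.
$$

For this outcome $j=j'+r$, so the cut $a'-r$ differs from $s_j$ by at most $|\delta|/2+r$. Using $\log x\le x$ and rule 3, we obtain

$$
\sum_r\|\phi_r\|^2\log\frac{\|\phi_r\|_{(s_j)}}{\|\phi_r\|}
\le\sum_r\Big[Cq^{-r}+C\|\phi_r\|^2(|\delta|+r)\Big]\le C(1+|\delta|).
$$

Averaging bounds the right side of Eq. (D3) by a constant. This completes the proof of Result 3.

## References

[1] P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X **10**, 011047 (2020).

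[2] V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[3] S. Moudgalya and O. I. Motrunich, Phys. Rev. X **12**, 011050 (2022).

[4] N. Read and H. Saleur, Nucl. Phys. B **777**, 263 (2007).

[5] Z. Zhou, T.-H. Yang, and B.-T. Chen, arXiv:2604.05218; Y. Han, O. Hart, A. Khudorozhkov, and R. Nandkishore, arXiv:2604.06461.

[6] Y. Li, P. Sala, and F. Pollmann, *Hilbert space fragmentation in open quantum systems*, arXiv:2305.06918.

[7] Y. Li, F. Pollmann, N. Read, and P. Sala, *Highly entangled stationary states from strong symmetries*, arXiv:2406.08567.

[8] S. Sahu, Y. Li, and P. Sala, *Entanglement cost hierarchies in quantum fragmented mixed states*, arXiv:2506.04637.

[9] A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh, and S. Sahu, arXiv:2406.08542.

[10] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[11] L. H. Kauffman and S. L. Lins, *Temperley-Lieb Recoupling Theory and Invariants of 3-Manifolds* (Princeton University Press, 1994).

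[12] M. Brannan and B. Collins, arXiv:1612.09598, Sec. 2.3 and Proposition 3.1.

[13] D. Kim, *Graphical Calculus on Representations of Quantum Lie Algebras*, Ph.D. thesis, University of California, Davis (2003).

[14] S. Vaes and R. Vergnioux, Duke Math. J. **140**, 35 (2007).

[15] T. Banica, B. Collins, and P. Zinn-Justin, arXiv:0901.1918.

[16] B. Das, U. Franz, and X. Wang, arXiv:1901.00791.

[17] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed. (Cambridge University Press, 2004), Secs. 7.4 and 7.6.

[18] R. Vergnioux, J. Operator Theory **57**, 303 (2007).

[19] S. L. Woronowicz, Commun. Math. Phys. **111**, 613 (1987); S. Wang, Commun. Math. Phys. **167**, 671 (1995); T. Banica, C. R. Acad. Sci. Paris Sér. I **322**, 241 (1996).

[20] M. Brannan, J. Reine Angew. Math. **672**, 223 (2012).

[21] P. Fima and R. Vergnioux, arXiv:1402.4798.

[22] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

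[23] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).
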